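\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\def\f#1{{\mathbb{F}}_{#1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title{Error Distances and Deep Holes of Reed-Solomon Codes on Arbitrary Evaluation Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deep holes and large error distances of Reed-Solomon codes have been understood mainly for long codes or for received words of small degree. We treat all words on arbitrary evaluation sets. The rank of a word is the least number of poles and errors needed to describe it by a rational function, and can be found by linear algebra. We prove that, for every $[n,k]$ Reed-Solomon code over a prime field $\f{q}$, a word of rank $r$ agrees with some codeword in at least $k+\lfloor\min(r,k)/(\log q)^{O(1)}\rfloor$ positions. The same holds over every finite field, unless the evaluation set nearly lies on a subline. At constant rate this is optimal up to the logarithmic factor. It follows that deep holes have polylogarithmic rank once the dimension is polylogarithmic, and that over prime fields they can always be recognized in time quasi-polynomial in $q$. The method also gives the exact covering radius and all deep holes of long algebraic geometry codes of genus up to almost $\sqrt q$, outside the extreme dimensions.
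\end{abstract}

\section{Introduction}\label{sec:intro}
Throughout, $\f{q}$ is a finite field of characteristic $p$, and $\log$ is the logarithm to base $2$. Let $C\subset\f{q}^n$ be a linear code of dimension $k$. The \emph{error distance} $d(u,C)$ of a word $u\in\f{q}^n$ is the least number of coordinates that must be changed to turn $u$ into a codeword. It never exceeds the redundancy $n-k$. Its largest value is the \emph{covering radius} $\rho(C)$, and a word attaining this value is a \emph{deep hole}. The words $\alpha u+v$, with $\alpha\in\f{q}^\times$ and $v\in C$, have the same error distance and form the \emph{class} of $u$.

\begin{definition}
For a set $D=\{x_1,\dots,x_n\}\subset\f{q}\cup\infty$ and $1\le k\le n$, the Reed-Solomon code $RS(D,k)$ consists of the words $(f(x_1),\dots,f(x_n))$ with $f\in\f{q}[X]$ and $\deg f<k$. By $f(\infty)$ we mean the value of $f/X^{k-1}$ at infinity.
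\end{definition}

For $n\le q$ the covering radius is $n-k$. For $n=q+1$ one obtains the projective Reed-Solomon code, whose covering radius is at least $n-k-1$. Zhang, Wan and Kaipa \cite{ZWK} described three families of words at distance $n-k-1$ from the projective code, and proved that these are all the deep holes when $k=q-3$. Their classification question is the extreme case of the following one.

\begin{prob}\label{prob}
Given $s\ge1$, describe the words $u$ with $d(u,RS(D,k))>n-k-s$.
\end{prob}

Earlier results are of three kinds. Results of the first kind apply to all words, but concern deep holes of long codes or of codes with very small redundancy. They include the classification for $n\le q$ and $k\ge\lfloor(q-1)/2\rfloor$ \cite{ZCL,Kaipa}. They also include the conjecture of Cheng and Murray \cite{CM} for $D=\f{q}$, recently proved by Chen and Huang \cite{CH} for large $q$ and by Fang \cite{Fang} in general. Results of the second kind use Weil's bound to treat words given by polynomials of degree $k+O(\sqrt q)$, or by similar rational functions, on large algebraically defined evaluation sets \cite{CW,LW,ZhuWan,KW,GL}. Results of the third kind are negative: over fields of exponential size, recognizing deep holes is coNP-complete \cite{GV,CM}. Zhang and Wan \cite{ZW} accordingly expected deep holes to be structured for long codes and unstructured for short ones.

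We study Problem \ref{prob} through the following invariant.

\begin{definition}\label{def:rank}
Let $u\in\f{q}^n$, and let $f=f_1/f_2\in\f{q}(X)$ be in lowest terms. The \emph{cost} of $f$ is
\[
\max\{\deg f_2,\ \deg f_1-k+1\}+|\{i: f(x_i)\ne u_i\}|,
\]
where an infinite value counts as a disagreement. The \emph{rank} $\rk(u)$ is the least cost of a rational function.
\end{definition}

For $D\subset\f{q}$, the rank is the least $r$ for which the Berlekamp-Welch equations $f_1(x_i)=u_if_2(x_i)$ have a nonzero solution with $\deg f_1<k+r$ and $\deg f_2\le r$. It is therefore easy to compute. The three families of \cite{ZWK} have rank two. Clearly $\rk(u)\le d(u,C)$, and counting zeros (Lemma \ref{lem:rank}) shows that
\begin{equation}\label{eq:easy}
d(u,C)=\rk(u)\qquad\text{or}\qquad d(u,C)\ge n-k+1-\rk(u).
\end{equation}

Our first and main result is a converse to \eqref{eq:easy}. For a proper subfield $K\subset\f{q}$, a \emph{$K$-subline} is an image of $K\cup\infty$ under $PGL_2(\f{q})$. Let $\delta(D)$ be the least number of points of $D$ outside a subline, taken over all proper subfields. For prime $q$ put $\delta(D)=n$. In every case $\delta(D)\ge n-\sqrt q-1$.

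\begin{thm}\label{thm:main}
There is an absolute constant $c$ such that the following holds with $\Lambda=c\log^{83}q$. For every Reed-Solomon code $C=RS(D,k)$ over $\f{q}$ and every word $u$,
\[
d(u,C)\le n-k-\left\lfloor\frac{\min\{\rk(u),\,k,\,\delta(D)\}}{\Lambda}\right\rfloor .
\]
\end{thm}

For example, suppose that $k$ and $\delta(D)$ are at least $\varepsilon n$. Then every word either has $d(u,C)=\rk(u)$ or satisfies
\[
\lfloor\varepsilon\rk(u)/\Lambda\rfloor\ \le\ n-k-d(u,C)\ \le\ \rk(u)-1 .
\]
This answers Problem \ref{prob} for all $s$, up to a polylogarithmic factor. It passes the square-root limit of Weil's bound in two ways: the length may be polylogarithmic in $q$, and for full-length codes $s$ may be as large as $q/(\log q)^{O(1)}$. Examples in \S\ref{sec:proofs} show that $k$ and $\delta(D)$ cannot be omitted, and that $\Lambda$ cannot be replaced by $o(\log q/\log\log q)$. Since $\rho(C)\ge n-k-1$, we obtain:

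\begin{cor}\label{cor:deep}
If $k,\delta(D)\ge2\Lambda$, then every deep hole of $RS(D,k)$ has rank less than $2\Lambda$.
\end{cor}

Our second result shows that, over prime fields, the hardness of recognizing deep holes depends on the field being very large.

\begin{thm}\label{thm:algo}
Given a prime $p$, a set $D\subset\f{p}$, integers $k,s\ge1$ and a word $u$, one can decide whether $d(u,RS(D,k))\le n-k-s$ in deterministic time $2^{O(s\log^{84}p)}$.
\end{thm}

In particular, recognizing deep holes over prime fields of size polynomial in $n$ is not coNP-hard, unless every problem in NP can be solved in quasi-polynomial time.

Our third result is an exact classification, valid on curves of higher genus. The notation is recalled in \S\ref{sec:rank}.

\begin{thm}\label{thm:AG}
There is an absolute constant $c'$ with the following property. Let $\cX$ be a curve of genus $g$ over $\f{q}$ with $\sqrt q\ge c'(g+1)\log^3q$, having $N_1$ rational points and $N_2$ places of degree two. Let $D$ be a set of $n\ge 3N_1/4$ rational points. Let $C=C_L(D,G)$, where $m=\deg G$ satisfies
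\[
\min\{m,\,n-m\}\ge c'(g+1)\log^4q .
\]
\begin{enumerate}
\item If $n<N_1$, then $\rho(C)=n-m-1$. The deep holes are the evaluations of the functions in $L(G+P)\setminus L(G)$, for rational points $P\notin D$. They form $N_1-n$ classes.
\item If $n=N_1$, then $\rho(C)=n-m-2$. The deep holes are the words that agree, away from one rational point $P$, with a function in $L(G+P)\setminus L(G)$, together with the evaluations of the functions in $L(G+Q)\setminus L(G)$, for places $Q$ of degree two. They form $qN_1+(q+1)N_2$ classes.
\end{enumerate}
Without the assumption $n\ge3N_1/4$, the same conclusions hold for a uniformly random set $D$ of $n$ rational points, for all such $G$, with probability at least $1-e^{-n/100}$.
\end{thm}

For $g=1$, part 1) proves the conjecture of Zhang and Wan \cite{ZW} on deep holes of elliptic curve codes, for large $q$ and for dimension and redundancy at least $2c'\log^4q$. Part 2) carries the families of \cite{ZWK}, and their count $q(q+1)^2/2$, from the projective line to other curves.

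The idea of the proofs is to shorten a word of large rank in many ways. The shortened words are far from one another, yet many of them coincide on a prescribed small set $Z$. Each choice of agreement positions inside $Z$ then acts on these words as a linear hash function, and we need one such function that takes every value. This condition involves only products of linear polynomials, and no longer the received word. The plan was suggested by Host's approach \cite{Host} to measures of positive entropy that are invariant under multiplication maps. Other borrowed ideas are credited where they are used.

In \S\ref{sec:reduction} we carry out this reduction on an arbitrary curve. Theorems \ref{thm:main} and \ref{thm:algo} are proved in \S\ref{sec:RS}. Theorem \ref{thm:AG} is proved in \S\ref{sec:AG}, which does not depend on \S\ref{sec:RS}.

\section{Rank and Error Distance}\label{sec:reduction}

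\subsection{The rank of a word}\label{sec:rank}
Let $\cX$ be a smooth, projective, geometrically irreducible curve of genus $g$ over $\f{q}$, with function field $F$. We identify a set of rational points with its sum as a divisor. For a divisor $G$, let $L(G)$ be the space of functions with $(f)\ge-G$, and $\Omega(G)$ the space of differentials with $(\omega)\ge G$.

Let $D$ be a set of $n$ rational points, and let $G$ be a divisor of degree $m$ with support disjoint from $D$. The code $C=C_L(D,G)$ consists of the evaluations of $L(G)$ on $D$. Its dual consists of the vectors of residues of $\Omega(G-D)$ on $D$. We assume $\max(0,2g-1)\le m<n$, so that $C$ has dimension $k=m+1-g$. The number of divisor classes of a given degree is at most $(1+\sqrt q)^{2g}\le q^{3g}$. These facts can be found in \cite{Sti}.

Fix a word $u=(u_P)_{P\in D}$. For $f\in F$, let $B_f$ be the least effective divisor with $f\in L(G+B_f)$. Let $E_f$ be the set of $P\in D$ at which $f$ has a pole or $f(P)\ne u_P$. The \emph{cost} of $f$ is $\deg B_f+|E_f|$, and $\rk(u)$ is the least cost of a function. For the projective line and $G=(k-1)\infty$, this is Definition \ref{def:rank}. If $\infty\in D$, one first replaces $G$ by an equivalent divisor supported away from $D$, which only rescales the coordinates.

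\begin{lem}\label{lem:rank}
\begin{enumerate}
\item If $f\notin L(G)$ has cost $r$, then $d(u,C)\ge n-m-r$. If some $f\in L(G)$ has cost $\rk(u)$, then $d(u,C)=\rk(u)$.
\item The costs of two distinct functions add up to at least $n-m$.
\item Deleting a point of $D$ lowers the rank by at most one. If $\rk(u)\ge r\ge1$ and $n\ge m+2r$, then the restriction of $u$ to some set of $m+2r$ points has rank at least $r$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
If $f\ne f'$, then $f-f'$ is a nonzero element of $L(G+B_f+B_{f'})$ that vanishes on $D\setminus(E_f\cup E_{f'})$. This gives 2). The cost of an element of $L(G)$ is the distance from $u$ to its codeword, so 1) follows.

The first statement of 3) is clear. For the second, it suffices to delete one point when $n>m+2r$. If $\rk(u)>r$, any point will do. Otherwise let $f$ have cost $r$, and delete a point outside $E_f$. Then $f$ still has cost $r$, and by 2) every other function has cost at least $n-1-m-r\ge r$.
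\end{IEEEproof}

\subsection{Words of large rank}\label{sec:large}
Let $\Tr$ be the trace from $\f{q}$ to $\f{p}$, and put $\psi(x)=e^{2\pi i\Tr(x)/p}$. A probability distribution $\nu$ on $\f{q}$ is \emph{$\eta$-flat} if $|\sum_x\nu(x)\psi(vx)|\le1-\eta$ for all $v\ne0$. Entropy, and the relative entropy $\KL(\mu\|\nu)=\sum\mu\ln(\mu/\nu)$, are taken with natural logarithms.

\begin{definition}\label{def:mix}
Let $Z,T\subset D$ be disjoint, with $|Z|$ even. We say that $Z$ \emph{$\eta$-mixes} $T$ if there are a set $J_0\subset Z$ of size $|Z|/2$, a random function $\gamma\in F^\times$, and a product distribution $\nu=\prod_{z\in T}\nu_z$ on $\f{q}^T$ such that:
\begin{enumerate}
\item the divisor of $\gamma$ always has the form $J_0-J$ with $J\subset Z$;
\item all but at most $|T|/40$ of the $\nu_z$ are $\eta$-flat;
\item the distribution $\mu$ of $\gamma|_T$ satisfies $\KL(\mu\|\nu)\le\eta|T|/100$.
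\end{enumerate}
\end{definition}

\begin{prop}\label{prop:key}
Let $0<\eta\le1/10$, let $Z\subset D$ have even size, and let $s,t,a$ be integers with
\[
s\ge\max(g,1),\qquad t\ge200\,\eta^{-1}s\log q,\qquad a\ge(3g+|Z|)\log q+t .
\]
Suppose that, for every $W\subset D\setminus Z$ with $|W|\ge a$, the set $Z$ $\eta$-mixes at least half of the $t$-subsets of $W$. If $m$, $n-m$ and $\rk(u)$ are all at least $11a$, then $d(u,C)\le n-k-s$.
\end{prop}
\begin{IEEEproof}
We will use $|Z|+t\le a$ and $t\ge2000s$ without comment.

\emph{Step 1: dividing the coordinates.} By Lemma \ref{lem:rank}, there is a set $D'\subset D\setminus Z$ of size $m+8a$ on which $u$ has rank at least $4a$. Choose $U\subset D\setminus(Z\cup D')$ of size $2a$. Split $D'$ into two sets $I$ and $W$ with
\[
|I|=k+s-a-|Z|/2-t,\qquad |W|=9a+|Z|/2+t+g-1-s .
\]
Then $9a\le|W|\le10a$. We will find a codeword that agrees with $u$ on a set $I\cup A\cup J\cup T$, where $A\subset U$, $J\subset Z$ and $T\subset W$ have sizes $a$, $|Z|/2$ and $t$. Such a set has $k+s$ points.

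\emph{Step 2: many shortened words, far apart.} At least $2^aq^{-3g}$ of the $a$-subsets $A\subset U$ are linearly equivalent to one of them, say $A_0$. For each such $A$, fix a function $\phi_A$ with divisor $A-A_0$. Put $G'=G-I-A_0$. Since
\[
\deg(G-I-A)=\deg G'=|Z|/2+t+g-1-s\ge2g-1,
\]
there is $f_A\in L(G)$ that agrees with $u$ on $I\cup A$. Define
\[
y_A(P)=\frac{u_P-f_A(P)}{\phi_A(P)}\qquad(P\in W\cup Z).
\]
If $y_A$ agrees with some $h\in L(G')$ on $J\cup T$, then $f_A+\phi_Ah\in L(G)$ agrees with $u$ on $I\cup A\cup J\cup T$. So it suffices to find such $A,J,T$ and $h$.

We claim that, for $A\ne A'$, the words $y_A$ and $y_{A'}$ differ in at least $2a$ points of $W$. The nonzero function $\phi_{A'}-\phi_A$ has divisor $B-A_0$, with $B$ effective of degree $a$. Hence
\[
f=\frac{f_A\phi_{A'}-f_{A'}\phi_A}{\phi_{A'}-\phi_A}\in L(G+B).
\]
Away from the support of $B$, this function agrees with $u$ on $I$, and at every point of $W$ where $y_A=y_{A'}$. Its cost on $D'$ is therefore at most $2a$ plus the number of points of $W$ where $y_A\ne y_{A'}$. That cost is at least $4a$, which proves the claim.

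At least $2^aq^{-3g-|Z|}\ge2^t$ of our sets $A$ give the same restriction $y_A|_Z$. Let $\cA$ consist of $N=\lceil e^{\eta t/20}\rceil$ of them.

\emph{Step 3: choosing $T$.} Let $T$ be a random $t$-subset of $W$. Two of the words $y_A$ differ on at least a fifth of $W$. By Hoeffding's inequality for sampling without replacement \cite{Hoe}, they differ in fewer than $t/10$ points of $T$ with probability at most $e^{-t/50}$. Moreover $\binom N2e^{-t/50}\le2e^{-t/100}<1/2$. We may therefore fix a set $T$ that is $\eta$-mixed by $Z$, and on which the words $y_A$, $A\in\cA$, differ pairwise in at least $t/10$ points. Let $J_0,\gamma,\mu,\nu$ be as in Definition \ref{def:mix}.

\emph{Step 4: choosing $J$.} This step is a version of the leftover hash lemma \cite{ILL}. The divisor $G'-J_0-T$ has degree $g-1-s<0$, so $V=\Omega(G'-J_0-T)$ has dimension $s$. A nonzero $\omega\in V$ has at most simple poles on $T$. As $\deg(\omega)=2g-2$, its residue vanishes at no more than $g-1+s$ points of $T$. For $\theta\in\f{q}^T$ put
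\[
S_\omega(\theta)=\frac1N\sum_{A\in\cA}\psi\Big(\sum_{z\in T}y_A(z)\,\theta_z\res_z\omega\Big),\qquad
\Delta(\theta)=\sum_{0\ne\omega\in V}|S_\omega(\theta)| .
\]
Let $A\ne A'$ and $\omega\ne0$. At least $t/10-2s-t/40\ge t/20$ points $z\in T$ have both $(y_A(z)-y_{A'}(z))\res_z\omega\ne0$ and $\nu_z$ $\eta$-flat. Since $\nu$ is a product distribution, expanding the square gives
\[
\mathbb E_\nu|S_\omega|^2\le N^{-1}+(1-\eta)^{t/20}\le2e^{-\eta t/20}.
\]
Consequently
\[
\nu\{\Delta\ge1\}\le\mathbb E_\nu\Delta\le\sqrt2\,q^se^{-\eta t/40}\le e^{-\eta t/60}.
\]
If $\mu$ were supported on $\{\Delta\ge1\}$, Jensen's inequality would give $\KL(\mu\|\nu)\ge\eta t/60$, which is false. So we can fix an outcome $\gamma$, with divisor $J_0-J$, such that $\Delta(\gamma|_T)<1$.

\emph{Step 5: choosing $A$.} We have $\Omega(G'-J-T)=\gamma V$. Hence $y_A$ agrees with an element of $L(G')$ on $J\cup T$ exactly when the linear form
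\[
\omega\longmapsto\sum_{P\in J}y_A(P)\res_P(\gamma\omega)+\sum_{z\in T}y_A(z)\gamma(z)\res_z\omega
\]
vanishes on $V$. The first sum does not depend on $A\in\cA$, because $J\subset Z$. By orthogonality of characters, the proportion of $A\in\cA$ for which the form vanishes is at least $q^{-s}(1-\Delta(\gamma|_T))>0$.
\end{IEEEproof}

\section{Reed-Solomon Codes on Arbitrary Evaluation Sets}\label{sec:RS}
In this section $\cX$ is the projective line. For $J\subset\f{q}$ we write $\pi_J(X)=\prod_{x\in J}(X-x)$. We put $b=\max(b_0,\lceil\log q\rceil)$, where $b_0$ is a sufficiently large absolute constant.

\subsection{Random products}
The first lemma is a weak form of a lemma of Konyagin \cite{Kon} (see also \cite{BV}). We include a proof that covers all finite fields. Its last step is an argument of Dobrowolski \cite{Dob}.

\begin{lem}\label{lem:kon}
If $\theta\in\f{q}^\times$ has order greater than $2b^2$, and $\Tr(v)\ne0$, then
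\[
\Big|\sum_{0\le j<b^4}\psi(v\theta^j)\Big|\le b^4-b^{-2}.
\]
\end{lem}
\begin{IEEEproof}
For $0\le j\le b^4-2$, let $s_j$ be an integer of least absolute value representing $\Tr(v(\theta-1)\theta^j)$. If some $|s_j|\ge p/(b+1)$, then the terms with indices $j$ and $j+1$ have a sum of modulus at most $2\cos(\pi/(b+1))\le2-b^{-2}$, and we are done. Suppose then that $|s_j|<p/(b+1)$ for all $j$. Let $\lambda$ be the linear form on rational polynomials of degree at most $b^4-2$ given by $\lambda(X^j)=s_j$.

Put $w=8b^2$. Since $2^{b+1}>q$, the pigeonhole principle gives nonzero polynomials $Q_1,Q_2$ of degree at most $b$, with coefficients in $\{0,\pm1\}$, such that $Q_1(\theta)=Q_2(\theta^w)=0$. Whenever they are defined, the integers $\lambda(X^iQ_1(X))$ and $\lambda(X^iQ_2(X^w))$ are divisible by $p$ and smaller than $p$ in absolute value. So they are zero.

Let $Q_0\in\mathbb Z[X]$ be the monic greatest common divisor of $Q_1(X)$ and $Q_2(X^w)$. B\'ezout's identity over $\mathbb Q$ and the bound $wb+2b\le b^4-2$ give $\lambda(X^iQ_0)=0$ for $0\le i<b$. Reducing modulo $p$, we obtain $\Tr(v(\theta-1)Q_0(\theta)x)=0$ for all $x\in\f{p}(\theta)$. As $\Tr(v)\ne0$, this forces $Q_0(\theta)=0$. Thus $Q(\theta)=0$ for some monic irreducible factor $Q\ne X$ of $Q_0$ in $\mathbb Z[X]$.

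The complex roots of $Q_2$ have modulus less than $2$. Hence every complex root $\alpha$ of $Q$ has $|\alpha|^w<2$. Let $S_j$ be the sum of the $j$-th powers of the roots of $Q$, and choose a prime $p'$ with $4b<p'<8b$. For $1\le j\le b$, the integers $S_j$ and $S_{jp'}$ are congruent modulo $p'$ and smaller than $2b$ in absolute value, so they are equal. By Newton's identities, $\alpha\mapsto\alpha^{p'}$ permutes the roots of $Q$. So $Q$ is the $j$-th cyclotomic polynomial for some $j$ with $\varphi(j)\le b$. Then $j\le2b^2$ and $\theta^j=1$, a contradiction.
\end{IEEEproof}

\begin{lem}\label{lem:prod}
Consider a finite list of elements $\theta_i\in\f{q}^\times$. Suppose that at least $b^{26}$ of its terms have order greater than $2b^2$, and that for each proper subfield $K$ at least $b^{26}$ of its terms lie outside $K$. Then the distribution $\mu$ of the product of a uniformly random sublist is $\frac12b^{-7}$-flat.
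\end{lem}
\begin{IEEEproof}
Write $\theta\mu$ for the image of $\mu$ under multiplication by $\theta$. Call $\theta$ \emph{stable} if $\|\mu-\theta\mu\|_1\le b^{-12}$. We first show that any $b^{26}$ terms of the list include a stable one. Put these terms first, and let $\mu_i$ be the distribution of a random subproduct of the first $i$ terms. Then $\mu_i=\frac12(\mu_{i-1}+\theta_i\mu_{i-1})$, and Pinsker's inequality gives
\[
H(\mu_i)-H(\mu_{i-1})\ge\tfrac18\|\mu_{i-1}-\theta_i\mu_{i-1}\|_1^2 .
\]
All the entropies lie between $0$ and $b$. So for some $i\le b^{26}$ the norm on the right is at most $b^{-12}$. Since $\mu$ is a mixture of dilates of $\mu_{i-1}$, this $\theta_i$ is stable.

It follows that the stable elements generate the field $\f{q}$, and that some stable $\theta$ has order greater than $2b^2$. The $\f{p}$-span of the products of at most $j$ stable elements increases strictly with $j$ until it equals $\f{q}$. Hence $\f{q}$ has an $\f{p}$-basis $\beta_1,\dots,\beta_h$, with $h\le b$, consisting of products of at most $b$ stable elements. Let $\bar\mu$ be the average of the distributions $\beta_i\theta^j\mu$, for $1\le i\le h$ and $0\le j<b^4$. By the triangle inequality,
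\[
\|\mu-\bar\mu\|_1\le(b+b^4)b^{-12}\le\tfrac12b^{-7}.
\]
For every $v\ne0$, some $i$ has $\Tr(v\beta_i)\ne0$. By Lemma \ref{lem:kon}, the average of $\psi(v\beta_i\theta^j)$ over all $i$ and $j$ then has modulus at most $1-b^{-7}$. So $\bar\mu$ is $b^{-7}$-flat, and the lemma follows.
\end{IEEEproof}

\subsection{Split rational functions with values in a subfield}
Here $\ell\ge100$ is an even integer and $Y\subset\f{q}$ has $2\ell$ points. For a proper subfield $K$, we call $Y$ \emph{$K$-spread} if no $K$-subline contains more than $\ell+2$ of its points. We write $h_2$ for the binary entropy function, in bits.

\begin{lem}\label{lem:sub}
Let $Y$ be $K$-spread, let $J'$ be an $\ell$-subset of $Y$, and let $W'\subset\f{q}\setminus Y$ have at least $7\ell$ points. Let $\cJ$ be the family of $\ell$-subsets $J\subset Y$ such that $\pi_J(z)/\pi_{J'}(z)\in K$ for all $z\in W'$. Then $|\cJ|\le2^{1.92\ell}$.
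\end{lem}
\begin{IEEEproof}
Let $V$ be the $\f{q}$-span of the polynomials $\pi_J$, $J\in\cJ$.

Suppose first that $\dim V\le3\ell/4+1$, and fix $J\in\cJ$. Any subspace of $V$ of dimension at least two contains a polynomial that does not vanish on all of $J$. Imposing zeros one at a time, we find $\dim V-1$ points of $J$ such that the only elements of $V$ vanishing at all of them are the multiples of $\pi_J$. These points determine $J$. Therefore
\[
|\cJ|\le\binom{2\ell}{\dim V-1}\le2^{2\ell h_2(3/8)}\le2^{1.92\ell}.
\]

Now suppose that $\dim V>3\ell/4+1$. Then $V$ has codimension less than $\ell/4$ among the polynomials of degree at most $\ell$. Let $\sigma$ generate the Galois group of $\f{q}/K$, acting on polynomials through their coefficients. Put $\kappa_z=\pi_{J'}(z)^\sigma/\pi_{J'}(z)$. For $J\in\cJ$ and $z\in W'$ we have $\pi_J^\sigma(z^\sigma)=\kappa_z\pi_J(z)$. Taking linear combinations, we obtain for each $v\in V$ a polynomial $\tilde v$ of degree at most $\ell$ with
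\[
\tilde v(z^\sigma)=\kappa_z\,v(z)\qquad(z\in W').
\]
Let $1\le i\le\ell/2+1$. The polynomials $v$ of degree at most $\ell-i$ form a space of dimension at least $\ell/2$. The conditions $v\in V$ and $X^iv\in V$ amount to fewer than $\ell/2$ linear equations, so they have a solution $v\ne0$. The rational function $\xi_i=\widetilde{X^iv}/\tilde v$ has degree at most $\ell$, and
\[
\xi_i(z^\sigma)=z^i\qquad\text{for all but at most $\ell$ points $z\in W'$.}
\]
For $i\le\ell/2$, the functions $\xi_{i+1}$ and $\xi_i\xi_1$ agree at $4\ell$ points or more, while their degrees add up to at most $3\ell$. So they are equal. Thus $\xi_1^{\ell/2+1}$ has degree at most $\ell$. Since $\xi_1$ is not constant, it has degree one.

The permutation $\tau(x)=\xi_1(x^\sigma)$ of $\f{q}\cup\infty$ fixes at least $6\ell$ points of $W'$. Moving three of them to $0,1,\infty$ by an element of $PGL_2(\f{q})$ turns $\tau$ into $\sigma$. Hence the fixed points of $\tau$ form a $K$-subline, and at most $\ell+2$ of them lie in $Y$. It follows that at most $3\ell/2+1$ cycles of $\tau$ are contained in $Y$.

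For $J\in\cJ$ put $\phi=\pi_J/\pi_{J'}$. The functions $\phi^\sigma$ and $\phi\circ\xi_1$ have degree at most $\ell$, and they agree at $z^\sigma$ for each fixed point $z\in W'$. So they are equal, which means that the divisor $J-J'$ is invariant under $\tau$. This divisor vanishes on every cycle that is not contained in $Y$. On a cycle inside $Y$, it is determined by whether one chosen point of the cycle belongs to $J$. Hence $|\cJ|\le2^{3\ell/2+1}\le2^{1.92\ell}$.
\end{IEEEproof}

\begin{lem}\label{lem:ratio}
Let $J,J'$ be independent uniform members of a family $\cJ$ of at least $2^{1.99\ell}$ $\ell$-subsets of $Y$. For $z\in\f{q}\setminus Y$ put $\theta(z)=\pi_J(z)/\pi_{J'}(z)$.
\begin{enumerate}
\item For all but at most $16b^4\ell$ points $z$, the order of $\theta(z)$ exceeds $2b^2$ with probability at least $1/2$.
\item If $Y$ is $K$-spread, then for all but at most $8\ell$ points $z$ we have $\theta(z)\notin K$ with probability at least $10^{-4}$.
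\end{enumerate}
\end{lem}
\begin{IEEEproof}
At most $4b^4$ elements have order at most $2b^2$. If $J\ne J'$, then $\theta$ takes each of these values at most $\ell$ times. So the set $W_1$ of exceptions in 1) satisfies $|W_1|/2\le4b^4\ell+|W_1|/|\cJ|$, which proves 1).

Suppose that there is a set $W_2$ of $8\ell$ exceptions in 2). By averaging and Markov's inequality, there is a $J'$ such that, for at least half of the $J\in\cJ$, the set $\{z\in W_2:\theta(z)\notin K\}$ has at most $0.0002\,|W_2|$ points. There are at most $2^{8\ell h_2(0.0002)}\le2^{0.03\ell}$ such sets. So one of them occurs for at least $2^{1.96\ell-1}$ choices of $J$. Its complement in $W_2$ contradicts Lemma \ref{lem:sub}.
\end{IEEEproof}

\subsection{Construction of a mixing set}
To make the values of a random function nearly independent, we condition on its values at some random points. This device is due to Montanari \cite{Mon} and to Raghavendra and Tan \cite{RT}.

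\begin{prop}\label{prop:mix}
Let $t\ge1$, and let $D\subset\f{q}$ satisfy $\delta(D)\ge b^{69}t$. Then there is a set $Z\subset D$, of even size at most $b^{69}t$, with the following property. For every $W\subset D\setminus Z$ with $|W|\ge b^{73}t$, the set $Z$ $b^{-8}$-mixes at least half of the $t$-subsets of $W$.
\end{prop}
\begin{IEEEproof}
Put $\ell=2b^{40}t$. We take $Z$ to be a disjoint union of blocks $Y_i$ of size $2\ell$. There are $b^{27}$ unrestricted blocks and, for each proper subfield $K$, another $b^{27}$ blocks that are $K$-spread. This makes at most $b^{28}$ blocks, so $|Z|\le4b^{68}t$.

The blocks can be chosen one after another. If no $K$-subline contains $\ell$ unused points of $D$, then any $2\ell$ unused points are $K$-spread. Otherwise take $\ell$ unused points on such a subline and $\ell$ unused points off it, as the bound on $\delta(D)$ allows. The result is $K$-spread, because two distinct $K$-sublines share at most two points.

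Let the $J_i\subset Y_i$ be independent uniform $\ell$-subsets. Fix $J_0\subset Z$ of size $|Z|/2$, and put
\[
\gamma=\pi_{J_0}\Big/\prod_i\pi_{J_i},\qquad \Gamma(z)=(\pi_{J_i}(z))_i\quad(z\in W).
\]
The divisor of $\gamma$ is $J_0-\bigcup_iJ_i$, and $\gamma(z)$ is determined by $z$ and $\Gamma(z)$.

\emph{Near independence.} Let $z_1,z_2,\dots$ be a uniformly random ordering of $W$, independent of the $J_i$. Let $H_j$ be the entropy of $\Gamma(z_{j+1})$ given $\Gamma(z_1),\dots,\Gamma(z_j)$, averaged over the ordering. Conditioning reduces entropy, so by symmetry $b^{29}\ge H_0\ge H_1\ge\dots\ge0$. Hence some $j\in\{0,t,\dots,(b^{38}-1)t\}$ has $H_j-H_{j+t}\le b^{-9}$. Put
\[
T_0=\{z_1,\dots,z_j\},\qquad T=\{z_{j+1},\dots,z_{j+t}\}.
\]
Condition on $T_0$, $T$ and $\Gamma|_{T_0}$. Let $\mu$ be the conditional distribution of $\gamma|_T$, let $\nu_z$ be that of $\gamma(z)$, and let $\nu=\prod_{z\in T}\nu_z$. By the data processing inequality, $\KL(\mu\|\nu)$ is at most the corresponding relative entropy for $\Gamma|_T$. By the chain rule, the latter has expectation
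\[
tH_j-(H_j+H_{j+1}+\dots+H_{j+t-1})\le b^{-9}t .
\]
So $\KL(\mu\|\nu)\le b^{-8}t/100$, except with probability at most $1/10$.

\emph{Flatness.} Given $T_0$ and $\Gamma|_{T_0}$, the sets $J_i$ are still independent. Each is uniform on a fibre $\cJ_i$ of the map $J\mapsto\pi_J|_{T_0}$. This map has at most $q^j\le2^{0.001\ell}$ fibres. So the probability that some $\cJ_i$ has fewer than $2^{1.99\ell}$ members is at most
\[
b^{28}\,2^{1.991\ell}\Big/\binom{2\ell}{\ell}\le\frac1{10}.
\]
Suppose that this does not happen. Apply part 1) of Lemma \ref{lem:ratio} to the unrestricted blocks, and part 2) to the others. In total at most $b^{28}\cdot16b^4\ell=32b^{72}t$ points are exceptional.

Let $z\in W$ be any other point. We can sample from $\nu_z$ by drawing independent pairs $J_i,J_i'\in\cJ_i$, and then selecting one member of each pair by a fair coin. Given the pairs, $\gamma(z)$ is a nonzero constant times a random subproduct of the elements $\theta_i=\pi_{J_i}(z)/\pi_{J_i'}(z)$. Each of the at most $b$ hypotheses of Lemma \ref{lem:prod} holds if there are $b^{26}$ successes in $b^{27}$ independent trials, each with success probability at least $10^{-4}$. By Chebyshev's inequality, all of them hold with probability at least $1/2$. So $\nu_z$ is $\frac14b^{-7}$-flat, and hence $b^{-8}$-flat.

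Given $T_0$ and $\Gamma|_{T_0}$, the set $T$ is a uniform $t$-subset of $W\setminus T_0$. It contains on average at most $64t/b$ exceptional points. So it contains more than $t/40$ of them with probability at most $1/10$.

Altogether, with probability at least $7/10$, the conditioned function $\gamma$ shows that $Z$ $b^{-8}$-mixes $T$. Since $T$ by itself is a uniform $t$-subset of $W$, the proposition follows.
\end{IEEEproof}

\subsection{Error distances of Reed-Solomon codes}\label{sec:proofs}

\subsubsection*{Proof of Theorem \ref{thm:main}}
Choose $c$ so that $\Lambda\ge12b^{83}$ for all $q$. Let $s$ be the integer part in the statement. We must find a codeword that agrees with $u$ in $k+s$ positions, and we may assume $s\ge1$. Put
\[
\eta=b^{-8},\qquad t=b^{10}s,\qquad a=b^{73}t .
\]
Then $\rk(u)$, $k$ and $\delta(D)$ are at least $12a$. Delete the point $\infty$ if it belongs to $D$. After this, $\rk(u)$, $\delta(D)$ and $m=k-1$ are at least $11a$. So is $n-m$, because $\rk(u)\le n-k$. Let $Z$ be given by Proposition \ref{prop:mix}. We have $t\ge200\eta^{-1}s\log q$ and $a\ge|Z|\log q+t$, so Proposition \ref{prop:key} with $g=0$ gives the codeword. $\qquad\blacksquare$

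\subsubsection*{Proof of Theorem \ref{thm:algo}}
We may assume $k+s\le n$. Put $r=\lceil\Lambda s\rceil$. If $k<r$, we test all $\binom n{k+s}\le p^{r+s}$ possible sets of agreement positions. Suppose that $k\ge r$. For $E\subset D$ with $|E|\le n-k-s$, define
\[
\lambda_E(h)=\sum_{i=1}^n\frac{u_i\,\pi_E(x_i)\,h(x_i)}{\pi_D'(x_i)}\qquad(\deg h<n-k-|E|).
\]
This linear form is the syndrome of $u$ after the coordinates in $E$ are deleted. So we must decide whether $\lambda_E=0$ for some $E$ of size $n-k-s$.

Let $\mathcal S_{i,j}$ be the set of distinct forms $\lambda_E$ with $E\subset\{x_1,\dots,x_i\}$ and $|E|=j$. Since $\lambda_{E\cup\{x\}}(h)=\lambda_E((X-x)h)$, we can compute $\mathcal S_{i,j}$ from $\mathcal S_{i-1,j}$ and $\mathcal S_{i-1,j-1}$. If one of these sets has more than $p^r$ elements, we stop and answer yes. Otherwise we check whether $0\in\mathcal S_{n,n-k-s}$. This takes time $p^{O(r)}$.

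It remains to justify the early answer. Suppose that $f=f_1/f_2$ has cost at most $r$, and put $R=f_2\pi_{E_f}$, so that $\deg R\le r$. The word $(u_iR(x_i))_i$ is the evaluation of the polynomial $f_1\pi_{E_f}$, of degree less than $k+r$. Hence $\lambda_E(Rh)=0$ whenever $\deg h<n-k-r-|E|$. All forms in $\mathcal S_{i,j}$ therefore vanish on a common subspace of codimension at most $r$, and $|\mathcal S_{i,j}|\le p^r$. So we stop early only if $\rk(u)>r$. In that case the answer is yes by Theorem \ref{thm:main}. $\qquad\blacksquare$\\

\emph{Remark}: The following examples show that the form of Theorem \ref{thm:main} is forced.
\begin{enumerate}
\item Let $D=\{1,\dots,n\}\subset\f{p}$, and let $r\ge1$ satisfy $n^{2r}<p$ and $2r\le n-k$. The word given by $X^{k+r-1}$ has rank $r$, by Lemma \ref{lem:rank}. Its divided difference on any $k+1$ points is their complete symmetric polynomial of degree $r-1$. This is a positive integer less than $p$, so the word is a deep hole. Taking $n$ near $\log^2p$ and $k$ near $n/2$ shows that $\Lambda$ must be at least of order $\log p/\log\log p$.
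\item Let $D$ lie in a proper subfield $K$, and let $\beta\notin K$. For every $v\in K^n$ the word $(x_i^k+\beta v_i)_i$ is a deep hole, as one sees by applying a $K$-linear form with $1\mapsto1$ and $\beta\mapsto0$. These words lie in $|K|^{n-k}$ cosets of the code. On the other hand, the argument with $R$ above shows that at most $q^{2r+1}$ cosets have rank at most $r$. So $\delta(D)$ cannot be omitted.
\item For $k=1$ and $D=\f{p}$, all $p!$ words with distinct coordinates are deep holes. By the same count, $k$ cannot be omitted.
\end{enumerate}

\section{Complete Deep Holes of Algebraic Geometry Codes}\label{sec:AG}
We return to a curve of genus $g$. Proposition \ref{prop:key} will deal with the words of large rank. For words of small rank we use character sums, as was done on the projective line in \cite{CW,LW,ZhuWan}.

For an effective divisor $R$, let $\Cl_R$ be the ray class group: the divisors prime to $R$, modulo the divisors of functions congruent to $1$ modulo $R$. Its subgroup $\Cl_R^0$ of classes of degree zero has order at most $q^{3g+\deg R}$. Extend each nontrivial character of $\Cl^0_R$ in one fixed way to a unitary character $\chi$ of $\Cl_R$, and put $\chi(P)=0$ for $P$ in the support of $R$. Let $\mathcal C_r$ be the set of the resulting pairs $(R,\chi)$ with $\deg R\le r$. There are at most $q^{3g+r+2}$ effective divisors of degree at most $r$, so
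\begin{equation}\label{eq:count}
|\mathcal C_r|\le q^{6g+2r+2}.
\end{equation}
Weil's theorem on $L$-functions \cite[Ch.~9]{Ros} gives
\begin{equation}\label{eq:weil}
\Big|\sum_{P\in\cX(\f{q})}\chi(P)\Big|\le(2g+r)\sqrt q\qquad\text{for }(R,\chi)\in\mathcal C_r .
\end{equation}
Call $D$ \emph{$r$-uniform} if $|\sum_{P\in D}\chi(P)|\le n/2$ for all $(R,\chi)\in\mathcal C_r$. Put
\[
M(r)=5(6g+2r+2)\lceil\log q\rceil .
\]

\begin{lem}\label{lem:cover}
Let $D$ be $r$-uniform, let $M=M(r)$, and suppose that $n\ge30M$. For any $E\subset D$ with $|E|\le r$, there is a set $Z\subset D\setminus E$ of size $2M$ with the following property. If $R$ is effective, has degree at most $r$, and has support disjoint from $Z$, then every class of degree $M$ in $\Cl_R$ contains an $M$-subset of $Z$.
\end{lem}
\begin{IEEEproof}
Draw $P_1,P_1',\dots,P_M,P_M'$ at random from $D\setminus E$, without replacement. Fix $(R,\chi)\in\mathcal C_r$. Before each pair is drawn, at most $n/10$ points of $D$ are unavailable. So the mean of $\chi$ over the available points has modulus at most $2/3$. Given the earlier pairs, it follows that $\mathbb E\,\chi(P_i)\overline{\chi(P_i')}\le4/9$, and hence
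\[
\mathbb E\,\frac{|\chi(P_i)+\chi(P_i')|}2\le\sqrt{13/18}<2^{-1/5}.
\]
By \eqref{eq:count}, some outcome satisfies
\[
\sum_{(R,\chi)\in\mathcal C_r}\ \prod_{i=1}^M\frac{|\chi(P_i)+\chi(P_i')|}2<1 .
\]
Let $Z$ consist of these $2M$ points, and let $R$ be as in the statement. Select one point from each pair by a fair coin. By Fourier inversion on $\Cl_R^0$, the selected set lies in any given class of degree $M$ with positive probability.
\end{IEEEproof}

\begin{lem}\label{lem:small}
Let $D$ be $r$-uniform, and suppose that $m,n-m\ge30M(r)$. If some $f\notin L(G)$ has cost $r'\le r$, then $d(u,C)=n-m-r'$.
\end{lem}
\begin{IEEEproof}
By Lemma \ref{lem:rank}, it suffices to find a codeword that agrees with $u$ in $m+r'$ points. Put $B=B_f$, $E=E_f$ and $R=B+E$. For $P$ in the support of $R$, define $f_P=f-u_P$ if $P\in E$, and $f_P=f$ otherwise. In both cases the valuation of $f_P$ at $P$ is the coefficient of $P$ in $-G-B$.

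By weak approximation, choose $\beta\in F^\times$ such that, for each such $P$, the valuation of $\beta/f_P-1$ at $P$ is at least the coefficient of $P$ in $R$. Then the divisor $(\beta)+G+B$ is prime to $R$ and has degree $m+\deg B$.

Take $Z$ from Lemma \ref{lem:cover}, and choose any $m+\deg B-M(r)$ points of $D\setminus(E\cup Z)$. Adding a suitable $M(r)$-subset of $Z$, we obtain a set $S\subset D\setminus E$ in the class of $(\beta)+G+B$ in $\Cl_R$. After multiplying $\beta$ by a function congruent to $1$ modulo $R$, we may therefore assume that $(\beta)=S-G-B$.

The conditions imposed on $\beta$ show that $f-\beta\in L(G)$, and that $f-\beta$ takes the value $u_P$ at every $P\in E$. On $S$ we have $\beta=0$ and $f=u$. So $f-\beta$ agrees with $u$ on $S\cup E$, which has $m+r'$ points.
\end{IEEEproof}

\subsubsection*{Proof of Theorem \ref{thm:AG}}
Put
\[
s=g+2,\qquad t=2000s\lceil\log q\rceil,\qquad a=(3g+2M(t))\lceil\log q\rceil+t,\qquad r=11a .
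\]
Then $r=O((g+1)\log^3q)$ and $M(r)=O((g+1)\log^4q)$. If $c'$ is large, we have $m,n-m\ge30M(r)$ and $N_1\ge q-2g\sqrt q\ge q/2$, and the bound in \eqref{eq:weil} is at most $N_1/8$.

We first check that $D$ is $r$-uniform. If $n\ge3N_1/4$, each character sum over $D$ has modulus at most $N_1/8+N_1/4\le n/2$. If $D$ is random, apply Hoeffding's inequality to the real and imaginary parts. A given sum exceeds $n/2$ in modulus with probability at most $4e^{-n/32}$. By \eqref{eq:count}, $D$ is then $r$-uniform with probability at least $1-e^{-n/100}$.

Apply Lemma \ref{lem:cover} with $t$ in place of $r$ and with $E$ empty. This gives a set $Z$ of size $2M(t)$. Fix $J_0\subset Z$ of size $M(t)$, and let $T$ be any $t$-subset of $D\setminus Z$. For $\theta\in(\f{q}^\times)^T$, choose a function $\beta$ with $\beta|_T=\theta$. The class of $J_0-(\beta)$ in $\Cl_T$ contains a subset $J\subset Z$. So there is a function $\gamma$ with divisor $J_0-J$ and with $\gamma|_T=\theta$. Taking $\theta$ uniformly at random shows that $Z$ $\frac1{10}$-mixes $T$, with $\mu=\nu$ uniform on $(\f{q}^\times)^T$. By Proposition \ref{prop:key}, every word of rank at least $r$ satisfies
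\[
d(u,C)\le n-k-s=n-m-3 .
\]

Now let $\rk(u)<r$, and let $f$ have least cost. If $f\in L(G)$, then $d(u,C)<r\le n-m-3$. Otherwise $d(u,C)=n-m-\rk(u)$ by Lemma \ref{lem:small}. It follows that $\rho(C)\le n-m-1$. It also follows that, for $j=1,2$, we have $d(u,C)=n-m-j$ if and only if some $f\notin L(G)$ has cost $j$. By Lemma \ref{lem:rank}, this $f$ is determined by $u$.

Cost one means that $B_f$ is a rational point $P$ and that $E_f$ is empty, so that $P\notin D$. By the Riemann-Roch theorem $L(G+P)/L(G)$ has dimension one, so each such $P$ gives one class. This proves 1).

If $D=\cX(\f{q})$, cost one is impossible, and cost two arises in two ways. Either $B_f=P$ is a rational point and $E_f=\{P\}$, or $B_f=Q$ is a place of degree two and $E_f$ is empty. In the first case $u_P$ is arbitrary, so each $P$ gives $q$ classes. In the second case $L(G+Q)/L(G)$ has dimension two, so each $Q$ gives $q+1$ classes. This proves 2). $\qquad\blacksquare$

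\section{Conclusion}
Apart from small dimensions and subfields, a word can be nearly as far as possible from a Reed-Solomon code only if it is described by a rational function with few poles and few errors. Theorem \ref{thm:main} makes this quantitative at every scale, with a loss that is polylogarithmic in the field size. When the evaluation set is well distributed in ray class groups, the same argument gives the covering radius and the deep holes exactly, on curves of any genus up to almost $\sqrt q$.

The results are asymptotic. The exponent $83$ has not been optimized, and the constants are far too large for codes of practical size. Small dimensions are not covered, so the classification asked for in \cite{ZWK} and the conjecture of \cite{ZW} are not settled here for bounded $k$. The proof of Theorem \ref{thm:main} also gives no efficient way to find the codeword whose existence it asserts. It would be interesting to know whether $\Lambda$ can be taken of order $\log q$, and whether Theorem \ref{thm:AG} holds for Hermitian codes.

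\begin{thebibliography}{99}

\bibitem{BV} E. Breuillard and P. P. Varj\'u, ``Cut-off phenomenon for the $ax+b$ Markov chain over a finite field,'' arXiv:1909.09053.

\bibitem{CH} B. Chen and J. Huang, ``Deep holes of full-length Reed-Solomon codes,'' arXiv:2610.29429, 2026.

\bibitem{CM} Q. Cheng and E. Murray, ``On deciding deep holes of Reed-Solomon codes,'' in \emph{Proc. TAMC 2007}, LNCS 4484, pp. 296--305.

\bibitem{CW} Q. Cheng and D. Wan, ``On the list and bounded distance decodability of Reed-Solomon codes,'' \emph{SIAM J. Comput.}, vol. 37, pp. 195--209, 2007.

\bibitem{Dob} E. Dobrowolski, ``On the maximal modulus of conjugates of an algebraic integer,'' \emph{Bull. Acad. Polon. Sci.}, vol. 26, pp. 291--292, 1978.

\bibitem{Fang} W. Fang, ``The Cheng-Murray conjecture on deep holes of full-length Reed-Solomon codes,'' arXiv:2610.31531, 2026.

\bibitem{GL} Z. Gao and J. Li, ``Improved error bounds for the distance distribution of Reed-Solomon codes,'' arXiv:2205.02277.

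\bibitem{GV} V. Guruswami and A. Vardy, ``Maximum-likelihood decoding of Reed-Solomon codes is NP-hard,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, pp. 2249--2256, 2005.

\bibitem{Hoe} W. Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol. 58, pp. 13--30, 1963.

\bibitem{Host} B. Host, ``Nombres normaux, entropie, translations,'' \emph{Israel J. Math.}, vol. 91, pp. 419--428, 1995.

\bibitem{ILL} R. Impagliazzo, L. A. Levin and M. Luby, ``Pseudo-random generation from one-way functions,'' in \emph{Proc. STOC 1989}, pp. 12--24.

\bibitem{Kaipa} K. Kaipa, ``Deep holes and MDS extensions of Reed-Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, pp. 4940--4948, 2017.

\bibitem{KW} M. Keti and D. Wan, ``Deep holes in Reed-Solomon codes based on Dickson polynomials,'' arXiv:1507.01653.

\bibitem{Kon} S. V. Konyagin, ``Estimates for Gaussian sums and Waring's problem modulo a prime,'' \emph{Trudy Mat. Inst. Steklov.}, vol. 198, pp. 111--124, 1992.

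\bibitem{LW} Y. Li and D. Wan, ``On error distance of Reed-Solomon codes,'' \emph{Sci. China Ser. A}, vol. 51, pp. 1982--1988, 2008.

\bibitem{Mon} A. Montanari, ``Estimating random variables from random sparse observations,'' \emph{Eur. Trans. Telecommun.}, vol. 19, pp. 385--403, 2008.

\bibitem{RT} P. Raghavendra and N. Tan, ``Approximating CSPs with global cardinality constraints using SDP hierarchies,'' in \emph{Proc. SODA 2012}, pp. 373--387.

\bibitem{Ros} M. Rosen, \emph{Number Theory in Function Fields}. Springer, 2002.

\bibitem{Sti} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed. Springer, 2009.

\bibitem{ZW} J. Zhang and D. Wan, ``On deep holes of elliptic curve codes,'' arXiv:2207.12584.

\bibitem{ZWK} J. Zhang, D. Wan and K. Kaipa, ``Deep holes of projective Reed-Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, pp. 2392--2401, 2020.

\bibitem{ZhuWan} G. Zhu and D. Wan, ``Computing error distance of Reed-Solomon codes,'' in \emph{Proc. TAMC 2012}, LNCS 7287, pp. 214--224.

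\bibitem{ZCL} J. Zhuang, Q. Cheng and J. Li, ``On determining deep holes of generalized Reed-Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, pp. 199--207, 2016.

\end{thebibliography}
\end{document}
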